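\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\PD}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\re}{Re}

\title[A short uniqueness proof for a polyharmonic operator]{A short proof of uniqueness for anisotropic perturbations of a polyharmonic operator with partial boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bhattacharyya, Krishnan and Sahoo proved that a partial Dirichlet to Neumann map determines the tensor perturbations of $(-\Delta)^m$ up to order $m$, when the tensor of order $m$ is partially isotropic. We give a short, self-contained proof. It uses a single family of complex geometric optics (CGO) solutions, with linear phase and monomial amplitude. The inversion of momentum ray transforms is replaced by counting the zeros of a trigonometric polynomial. The argument needs only bounded coefficients, and it covers a class of perturbations of order up to $2m-2$.
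\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Fix integers $n\ge3$ and $m\ge2$, and a smoothly bounded domain $\Omega\Subset\R^n$ with outer unit normal $\nu$. Bhattacharyya, Krishnan and Sahoo \cite{BKS} studied the operators
\begin{equation}\label{tensor}
\Lc=(-\Delta)^m+\sum_{j=1}^{m}\ \sum_{i_1,\dots,i_j=1}^n A^j_{i_1\cdots i_j}(x)D_{i_1}\cdots D_{i_j}+q(x),
\qquad A^m=\overline{A}^{\,m-2}\odot\delta .
\end{equation}
Here $D=-\I\nabla$ and $q\in L^\infty(\Omega)$, the tensor fields are symmetric and smooth on $\overline\Omega$, and $\odot\,\delta$ is the symmetrized product with the Kronecker tensor. The condition on $A^m$ says that the term of order $m$ is an operator of order $m-2$ applied to $-\Delta u$. Thus \eqref{tensor} is a special case of
\begin{equation}\label{operator}
\Lc=(-\Delta)^m+\sum_{|\alpha|+l\le m-1}a_{\alpha l}(x)\,\PD^\alpha(-\Delta)^l,
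\qquad a_{\alpha l}\in L^\infty(\Omega;\Cb),
\end{equation}
where $\alpha$ is a multi-index and $l\ge0$. We work with this larger class.

For $u\in H^{2m}(\Omega)$ put
\[
\gamma u=\big((-\Delta)^lu|_{\PD\Omega}\big)_{l=0}^{m-1},\qquad
\gamma^\#u=\big(\PD_\nu(-\Delta)^lu|_{\PD\Omega}\big)_{l=0}^{m-1}.
\]
As in \cite{BKS}, we suppose throughout that $0$ is not an eigenvalue: if $u\in H^{2m}(\Omega)$, $\Lc u=0$ and $\gamma u=0$, then $u=0$. The problem $\Lc u=0$, $\gamma u=g$ then has exactly one solution $u_g\in H^{2m}(\Omega)$ for each $g\in\prod_{l=0}^{m-1}H^{2m-2l-1/2}(\PD\Omega)$. This is the Fredholm alternative, since the problem for $(-\Delta)^m$ is a chain of $m$ Dirichlet problems and the perturbation is compact from $H^{2m}$ to $L^2$.

Let $\Gamma_F\subset\PD\Omega$ be an open neighborhood of the front face $\PD_-\Omega=\{x\in\PD\Omega:\nu_1(x)\le0\}$. The partial Dirichlet to Neumann map is
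\[
\Nc_{\Gamma_F}(g)=\gamma^\#u_g|_{\Gamma_F}.
\]

\begin{theorem}\label{main}
Let $\Omega$ and $\Gamma_F$ be as above, and let $\Lc,\wt\Lc$ be operators of the form \eqref{operator} for which $0$ is not an eigenvalue. If $\Nc_{\Gamma_F}=\wt\Nc_{\Gamma_F}$, then $\Lc=\wt\Lc$.

In particular, if the operators have the form \eqref{tensor}, then $A^j=\wt A^j$ on $\overline\Omega$ for $1\le j\le m$, and $q=\wt q$ in $L^\infty(\Omega)$.
\end{theorem}

The second assertion is \cite[Theorem 1.1]{BKS}. The proof given there solves $m$ transport equations for each of two CGO solutions, one of which belongs to the adjoint operator. It estimates the boundary terms in Green's formula for the full operator. It then recovers the tensors by nested inductions, using a description of the kernel of generalized momentum ray transforms.

Two observations replace these steps. Let $\zeta=(1,\I\eta)$, where $\eta\in\R^{n-1}$ is a unit vector. First, the equation for the difference of two solutions can be integrated directly against a fixed exponential $e^{\xi\cdot x}$, so no adjoint solution is needed. This bounds the Fourier--Laplace transform of a leading part of the symbol of $\wt\Lc-\Lc$ by $C_\xi|\zeta\cdot\xi|^m$. Second, as $\eta$ runs over a great circle, that transform is a trigonometric polynomial of degree less than $m$. For an open set of frequencies, $\zeta\cdot\xi$ vanishes twice on the circle. The polynomial then has at least $2m$ zeros and must vanish. No coefficient is ever differentiated, which is why boundedness suffices.

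We now describe the earlier work and what we take from it. The subject goes back to Calder\'on \cite{Cal} and to the CGO solutions of Sylvester and Uhlmann \cite{SU}. Applying a boundary Carleman estimate to the difference of two solutions is the method of Bukhgeim and Uhlmann \cite{BU}, extended in \cite{KSU}. Lemma \ref{carleman} is a form of their estimate, and Lemma \ref{inverse} is H\"ahner's construction \cite{Hah}. We prove both. Krupchyk, Lassas and Uhlmann \cite{KLU1,KLU2} iterated estimates for the Laplacian to recover first order perturbations of $(-\Delta)^m$. Further perturbations were recovered in \cite{GK,BG}.

From \cite{BKS} we keep two ideas: ordering the terms by $|\alpha|+l$, and separating them by amplitudes that a power of the transport operator annihilates. Sahoo and Salo \cite{SS} used the phases $(1,\I\eta)\cdot x$ and an expansion in powers of $\Delta$ for the linearized problem. Their proof relies on momentum ray transforms, as does the result of Bhattacharyya and Kumar \cite{BK} for a flat inaccessible boundary. The work closest to our last step is that of Brown, Faraco and Gauthier \cite{BFG}. From full boundary data they recover rough coefficients up to order about $m/2$, using the Fourier transform and a structure theorem for tensors. In two dimensions, certain perturbations of order up to $2m-2$ are recovered from full data in \cite{BKP}. To our knowledge, the two observations above (Propositions \ref{integral} and \ref{zeros}) have not been used for this problem before.

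Section \ref{prelim} contains the Carleman estimate and the CGO solutions. Section \ref{determination} reduces Theorem \ref{main} to the count of zeros, which is carried out in Section \ref{transform}. The only results used without proof are textbook facts, chiefly on Sobolev spaces and the Dirichlet problem for $\Delta$.

\section{Preliminaries}\label{prelim}

Let $0<h\le1$ and
\[
\zeta=(1,\I\eta)\in\Cb^n,\qquad \eta\in\Sb^{n-2}\subset\R^{n-1}.
\]
The dot product is bilinear, so $\zeta\cdot\zeta=0$. \emph{All constants, and all smallness conditions on $h$, are independent of $\eta$, and the constants are independent of $h$.} We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and we use the semiclassical norms
\[
\|w\|_k^2=\sum_{|\beta|\le k}\|(h\PD)^\beta w\|^2 .
\]
Put
\[
P=h\,e^{-\zeta\cdot x/h}(-\Delta)e^{\zeta\cdot x/h}=-2\zeta\cdot\nabla-h\Delta .
\]
For $\Lc$ as in \eqref{operator} we have
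\begin{equation}\label{conj}
h^me^{-\zeta\cdot x/h}\Lc\, e^{\zeta\cdot x/h}=P^m+hR,\qquad
R=\sum_{|\alpha|+l\le m-1}h^{m-1-|\alpha|-l}a_{\alpha l}\,(\zeta+h\nabla)^\alpha P^l .
\end{equation}
On $H^{2m}(\Omega)$ we use the norm $\|w\|_X=\sum_{l=0}^{m-1}\|P^lw\|_{2(m-l)}$. By its definition,
\begin{equation}\label{Rbound}
\|(\zeta+h\nabla)^\alpha P^lw\|\le C\|w\|_X\quad\text{for }|\alpha|+l\le m-1,
\qquad\text{and so}\qquad \|Rw\|\le C\|w\|_X .
\end{equation}

\subsection{Boundary Carleman estimate}

\begin{lemma}\label{carleman}
Let $k\ge0$ be an integer. If $w\in H^{k+2}(\Omega)\cap H^1_0(\Omega)$ and $\PD_\nu w=0$ on $\Gamma_F$, then
\[
\|w\|_{k+2}+h^{1/2}\|\PD_\nu w\|_{L^2(\PD\Omega)}\le C\|Pw\|_k .
\]
\end{lemma}

\begin{proof}
Each integral $\int_\Omega\PD_jw\,\PD_1\overline w\D x$ is real. For $w\in C_c^\infty(\Omega)$ this follows from two integrations by parts, and it extends to $H^1_0(\Omega)$ by density. Also $\nabla w=(\PD_\nu w)\nu$ on $\PD\Omega$, so
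\[
\re\int_\Omega\Delta w\,\PD_1\overline w\D x
=\int_{\PD\Omega}\nu_1|\PD_\nu w|^2\D S-\frac12\int_\Omega\PD_1|\nabla w|^2\D x
=\frac12\int_{\PD\Omega}\nu_1|\PD_\nu w|^2\D S .
\]
Therefore
\[
-\re\int_\Omega Pw\,\PD_1\overline w\D x
=2\|\PD_1w\|^2+\frac h2\int_{\PD\Omega\setminus\Gamma_F}\nu_1|\PD_\nu w|^2\D S .
\]
On the compact set $\PD\Omega\setminus\Gamma_F$ we have $\nu_1\ge c>0$. The Cauchy--Schwarz inequality and the Poincar\'e inequality $\|w\|\le C\|\PD_1w\|$ give
\[
\|w\|+h^{1/2}\|\PD_\nu w\|_{L^2(\PD\Omega)}\le C\|Pw\| .
\]

To estimate the derivatives, write
\begin{equation}\label{laplace}
-h^2\Delta w=hPw+2\zeta\cdot h\nabla w .
\end{equation}
Pairing with $w$ gives $\|h\nabla w\|^2\le(\|Pw\|+C\|h\nabla w\|)\|w\|$, and hence $\|w\|_1\le C\|Pw\|$. Now recall the classical estimate $\|w\|_{H^{j+2}}\le C\|\Delta w\|_{H^j}$ for $w\in H^{j+2}(\Omega)\cap H^1_0(\Omega)$ \cite[Section 6.3.2]{Evans}. Together with \eqref{laplace} and $h^j\|\cdot\|_{H^j}\le\|\cdot\|_j$, it yields
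\[
\|w\|_{j+2}\le\|w\|_{j+1}+C\|h^2\Delta w\|_j\le C\big(\|w\|_{j+1}+\|Pw\|_j\big).
\]
Applying this for $j=0,\dots,k$ finishes the proof.
\end{proof}

\subsection{Construction of CGO solutions}

\begin{lemma}\label{inverse}
There is a linear map $G:L^2(\Omega)\to H^2(\Omega)$ such that $PGf=f$, and $\|Gf\|_{k+2}\le C\|f\|_k$ whenever $f\in H^k(\Omega)$ and $0\le k\le2m$.
\end{lemma}

\begin{proof}
Choose a cube $Q=(-\pi\rho,\pi\rho)^n$ containing $\overline\Omega$. Let $E$ be a linear extension operator that is bounded from $H^k(\Omega)$ to $H^k(Q)$ for every $k\ge 0$ \cite[Chapter VI, Theorem 5]{Stein}. After multiplication by a cutoff, $Ef$ has compact support in $Q$. Since $\|f\|_k$ is uniformly equivalent to $\sum_{j\le k}h^j\|f\|_{H^j}$, the map $E$ is also uniformly bounded in the semiclassical norms.

The functions $e^{\I\kappa\cdot x}$ with $\kappa=(\kappa_1,\kappa')\in\rho^{-1}(\mathbb Z^n+\frac12e_1)$ form an orthogonal basis of $L^2(Q)$. The operator $P$ multiplies them by
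\[
p(\kappa)=h|\kappa|^2+2\eta\cdot\kappa'-2\I\kappa_1 .
\]
We always have $|p(\kappa)|\ge2|\kappa_1|\ge1/\rho$. If $|h\kappa|\ge4$, we also have $\re p(\kappa)\ge\frac12h|\kappa|^2\ge\frac12|h\kappa|^2$. Thus $|p(\kappa)|\ge c(1+|h\kappa|^2)$.

Expand $Ef=\sum f_\kappa e^{\I\kappa\cdot x}$. Because $Ef$ has compact support, this series can be differentiated termwise $k$ times in $L^2(Q)$. Set $Gf=\sum p(\kappa)^{-1}f_\kappa e^{\I\kappa\cdot x}|_\Omega$. Then $PGf=f$, and the estimate follows from Parseval's identity.
\end{proof}

For $0\le j\le m-1$ let $b_j(x)=(-x_1/2)^j/j!$. On functions of $x_1$ alone, $P$ acts as $(-2-h\PD_1)\PD_1$. Hence
\begin{equation}\label{amplitude}
P^jb_j=1,\qquad P^lb_j=0\quad\text{for }l>j,\qquad \|b_j\|_X\le C .
\end{equation}

\begin{proposition}\label{cgo}
Let $\Lc$ be as in \eqref{operator} and let $0\le j\le m-1$. For small $h$, the equation $\Lc u=0$ has a solution $u=e^{\zeta\cdot x/h}(b_j+r)\in H^{2m}(\Omega)$ with $\|r\|_X\le Ch$.
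\end{proposition}

\begin{proof}
We look for $r=G^mg$ with $g\in L^2(\Omega)$. Then $P^lr=G^{m-l}g$ for $l\le m$, so $\|r\|_X\le C\|g\|$ by Lemma \ref{inverse}. By \eqref{conj} and $P^mb_j=0$, the equation $\Lc u=0$ becomes
\[
(1+hRG^m)g=-hRb_j .
\]
By \eqref{Rbound}, the operator $RG^m$ is uniformly bounded on $L^2(\Omega)$, and $\|Rb_j\|\le C$. For small $h$, a Neumann series gives a solution with $\|g\|\le Ch$.
\end{proof}

\section{Determination of the coefficients}\label{determination}

\subsection{An integral estimate}
The Fourier--Laplace transform of $f\in L^2(\Omega)$ is the entire function
\[
\wh f(\xi)=\int_\Omega f(x)e^{\xi\cdot x}\D x,\qquad\xi\in\Cb^n .
\]
Constants written $C_\xi$ may depend on $\xi$, but still not on $h$ or $\eta$.

\begin{proposition}\label{integral}
Let $w\in H^{2m}(\Omega)$ satisfy
\begin{equation}\label{bc}
P^lw=0\ \text{ on }\PD\Omega,\qquad \PD_\nu P^lw=0\ \text{ on }\Gamma_F,\qquad 0\le l\le m-1,
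\end{equation}
and put $f=(P^m+hR)w$. Then for small $h$ and all $\xi\in\Cb^n$,
\[
|\wh f(\xi)|\le C_\xi\big(|\zeta\cdot\xi|^m+h^{1/2}\big)\|f\| .
\]
\end{proposition}

\begin{proof}
Write $w_l=P^lw$. Apply Lemma \ref{carleman} to $w_l$ with $k=2(m-l-1)$, successively for $l=m-1,\dots,0$. This gives
\begin{equation}\label{apriori}
\|w\|_X+h^{1/2}\sum_{l=0}^{m-1}\|\PD_\nu w_l\|_{L^2(\PD\Omega)}\le C\|w_m\|\le C\|f\|+Ch\|w\|_X .
\end{equation}
For small $h$ the last term is absorbed, so the left side is at most $C\|f\|$. For $l<m$ we have $w_l=0$ on $\PD\Omega$, and Green's formula gives
\[
\wh w_{l+1}(\xi)=2(\zeta\cdot\xi)\,\wh w_l(\xi)-h(\xi\cdot\xi)\,\wh w_l(\xi)-h\int_{\PD\Omega}e^{\xi\cdot x}\,\PD_\nu w_l\D S .
\]
By \eqref{apriori}, the last two terms are bounded by $C_\xi h^{1/2}\|f\|$. Iterating, we obtain
\[
|\wh w_m(\xi)-(2\zeta\cdot\xi)^m\wh w(\xi)|\le C_\xi h^{1/2}\|f\| .
\]
The claim follows, since $|\wh w(\xi)|\le C_\xi\|f\|$ and $\|f-w_m\|=h\|Rw\|\le Ch\|f\|$.
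\end{proof}

\subsection{Coefficient determination}

\begin{proof}[Proof of Theorem \ref{main}]
In a term $\PD^\alpha(-\Delta)^l$ with $\alpha_1\ge2$, substitute
\[
\PD_1^2=-(-\Delta)-\PD_2^2-\dots-\PD_n^2 .
\]
This lowers $\alpha_1$ and does not increase $|\alpha|+l$. Repeating it, we can write both operators in the form \eqref{operator} using only multi-indices with $\alpha_1\le1$.

Put $c_{\alpha l}=\wt a_{\alpha l}-a_{\alpha l}$, and suppose that these functions are not all zero in $L^\infty(\Omega)$. Let $d$ be the largest value of $|\alpha|+l$ for which $c_{\alpha l}\ne0$. Among the pairs with $c_{\alpha l}\ne0$ and $|\alpha|+l=d$, let $j$ be the smallest value of $l$. Then $0\le j\le d\le m-1$.

Let $\wt u=e^{\zeta\cdot x/h}(b_j+r)$ be the solution of $\wt\Lc\wt u=0$ given by Proposition \ref{cgo}. Let $u$ solve $\Lc u=0$ with $\gamma u=\gamma\wt u$, and set
\[
w=h^{d-m}e^{-\zeta\cdot x/h}(u-\wt u).
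\]
By hypothesis, $\gamma^\#u=\gamma^\#\wt u$ on $\Gamma_F$. Since $P^lw=h^{d-m+l}e^{-\zeta\cdot x/h}(-\Delta)^l(u-\wt u)$, the function $w$ satisfies \eqref{bc}. Moreover $\Lc(u-\wt u)=(\wt\Lc-\Lc)\wt u$, so
\[
f:=(P^m+hR)w=\sum_{|\alpha|+l\le d}h^{d-|\alpha|-l}c_{\alpha l}\,(\zeta+h\nabla)^\alpha P^l(b_j+r).
\]
By \eqref{Rbound} and \eqref{amplitude}, the contribution of $r$ and the terms with $|\alpha|+l<d$ are $O(h)$ in $L^2(\Omega)$. In the remaining terms, $c_{\alpha l}=0$ if $l<j$, while $P^lb_j=0$ if $l>j$ and $P^jb_j=1$. Hence
\[
\Big\|f-\sum_{|\alpha|=d-j}c_{\alpha j}\,\zeta^\alpha\Big\|\le Ch,
\]
and in particular $\|f\|\le C$. Applying Proposition \ref{integral} and letting $h\to0$, we find
\[
\Big|\sum_{|\alpha|=d-j}\wh c_{\alpha j}(\xi)\,\zeta^\alpha\Big|\le C_\xi|\zeta\cdot\xi|^m
\qquad\text{for all }\xi\in\Cb^n,\ \eta\in\Sb^{n-2}.
\]
Here $d-j<m$, and only multi-indices with $\alpha_1\le1$ occur. Proposition \ref{zeros} below shows that $c_{\alpha j}=0$ whenever $|\alpha|=d-j$. This contradicts the choice of $d$ and $j$, so $\Lc=\wt\Lc$.

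For operators of the form \eqref{tensor}, the full symbols therefore agree for almost every $x$. A symmetric tensor is determined by the homogeneous polynomial it defines, so all the coefficients agree almost everywhere. The tensor fields agree on $\overline\Omega$ by continuity.
\end{proof}

\section{Zeros of Fourier--Laplace transforms}\label{transform}

The last step does not involve the differential equation. It is the only place where $n\ge3$ is used.

\begin{proposition}\label{zeros}
Let $0\le k<m$, and let $c_\alpha\in L^2(\Omega)$ be given for $|\alpha|=k$, $\alpha_1\le1$. Put
\[
F(\xi,\eta)=\sum_{|\alpha|=k,\ \alpha_1\le1}\wh c_\alpha(\xi)\,(1,\I\eta)^\alpha .
\]
Suppose that for each $\xi\in\Cb^n$ there is a constant $C_\xi$ such that
\begin{equation}\label{vanishing}
|F(\xi,\eta)|\le C_\xi\,|(1,\I\eta)\cdot\xi|^m\qquad\text{for all }\eta\in\Sb^{n-2}.
\end{equation}
Then every $c_\alpha$ is zero.
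\end{proposition}

\begin{proof}
Fix $\eta\in\Sb^{n-2}$. Since $n\ge3$, there is $\omega\in\Sb^{n-2}$ orthogonal to $\eta$. Put $\eta_t=\eta\cos t+\omega\sin t$, and take
\[
\xi=(s,\I y),\qquad (s,y)\in\R\times\R^{n-1},\qquad |s|<\eta\cdot y .
\]
The real function $(1,\I\eta_t)\cdot\xi=s-\eta_t\cdot y$ is negative at $t=0$ and $t=2\pi$, and positive at $t=\pi$. It therefore vanishes at some $t_1\in(0,\pi)$ and some $t_2\in(\pi,2\pi)$. By \eqref{vanishing}, the function $t\mapsto F(\xi,\eta_t)$ vanishes to order at least $m$ at both points.

On the other hand, $e^{\I kt}F(\xi,\eta_t)$ is a polynomial in $e^{\I t}$ of degree at most $2k<2m$. It has the distinct roots $e^{\I t_1}$ and $e^{\I t_2}$, each of multiplicity at least $m$, so it is zero. Taking $t=0$ gives $F((s,\I y),\eta)=0$ for all $(s,y)$ in a nonempty open subset of $\R^n$. Since $F(\cdot,\eta)$ is entire, it vanishes identically. As $\eta$ was arbitrary, $F=0$ on $\Cb^n\times\Sb^{n-2}$.

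Now fix $\xi$. The terms of $F(\xi,\eta)$ with $\alpha_1=0$ form a homogeneous polynomial in $\eta$ of degree $k$. Those with $\alpha_1=1$, if there are any, form one of degree $k-1$. Replacing $\eta$ by $-\eta$ shows that each of these polynomials vanishes on $\Sb^{n-2}$, and hence identically. Thus $\wh c_\alpha(\xi)=0$ for all $\alpha$ and $\xi$. Injectivity of the Fourier transform gives $c_\alpha=0$.
\end{proof}

\end{document}
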